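\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheoremstyle{stmt}{}{}{\itshape}{}{\bfseries}{:}{ }{\thmnumber{#2. }\thmname{#1}}
\newtheoremstyle{plainrm}{}{}{\normalfont}{}{\bfseries}{:}{ }{\thmnumber{#2. }\thmname{#1}}
\theoremstyle{stmt}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{plainrm}
\newtheorem{nota}[thm]{Notation}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ker}{\mathrm{Ker}\,}
\newcommand{\wt}{\widetilde}

\begin{document}
\centerline{\Large\bf Isomorphism problems for Burnside rings of $p$-groups}
\vspace{1cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
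\end{center}

{\footnotesize\noindent{\bf Abstract:} Let $p$ be any prime. I construct arbitrarily large families of pairwise non-isomorphic finite $p$-groups whose double Burnside rings are isomorphic, and whose $A$-fibered Burnside rings are isomorphic for every abelian group $A$. The case $A=\C^\times$ gives a negative solution of the isomorphism problem for the ring of monomial representations. I also construct two finite $p$-groups with isomorphic Burnside rings and non-isomorphic tables of marks. The ring isomorphism commutes with the exponential map to the group of units.\par}

\section{Introduction}
Let $B(G)$ be the Burnside ring of a finite group $G$. For a $p$-group $P$, S.~Bouc (\cite{units}) computed the unit group $B^\times(P)$ from the rational irreducible representations of $P$, by letting bisets act on it. One would like to know how much of $P$ can be recovered, conversely, from the ring $B(P)$ and from the bisets which act on it.

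T.~Yoshida (\cite{yoshidaproblem}) asked whether $B(G)$ determines $G$. It does not: J.~Th\'evenaz (\cite{thevenaz}) found non-isomorphic groups with the same table of marks (see also \cite{kr}). There are two natural ways of repairing the question.

The first is to enlarge the ring. The main candidate is the ring of monomial representations of A.~Dress (\cite{dress}), which is the $A$-fibered Burnside ring $B^A(G)$ for $A=\C^\times$. Its isomorphism problem was studied by M.~M\"uller (\cite{muller}) and B.~Garc\'\i a (\cite{garcia}). R.~Boltje and B.~Garc\'\i a (\cite{bg}) showed that Th\'evenaz's groups remain counterexamples for certain fibers $A$, and recorded the case $A=\C^\times$ as open. Another candidate is the double Burnside ring $B(G,G)$, the endomorphism ring of $G$ in the biset category. I know of no earlier pair of non-isomorphic groups with isomorphic double Burnside rings.

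The second way is to ask only that $B(G)$ determine the table of marks. The results of A.~Raggi-C\'ardenas and L.~Valero-Elizondo (\cite{rv}), and of W.~Kimmerle, F.~Luca and A.~Raggi-C\'ardenas (\cite{klr}), go in this direction: they recover from the ring numerical information on the soluble subgroups, such as their orders.

This paper shows that both repairs fail for $p$-groups, at every prime $p$. Theorem~\ref{main1} gives arbitrarily many pairwise non-isomorphic $p$-groups with {\em the same double Burnside ring and the same $A$-fibered Burnside ring for all $A$ at once}, standard bases included. They also have the same character table and power maps. Theorem~\ref{main2} gives two $p$-groups with {\em isomorphic Burnside rings and non-isomorphic tables of marks}.

Both constructions alter a group law by a central bilinear cocycle, an idea which goes back to R.~Baer (\cite{baer}). In the first one the cocycle is given by a group word, so that the groups obtained have the same subgroups in all their powers. Non-isomorphic groups with this property were found by K.~Kearnes and \'A.~Szendrei (\cite{ks}), among groups with cyclic Sylow subgroups. Here it is obtained for $p$-groups, together with a second property which is essential for Burnside rings: the groups have the same inner automorphisms. (The first $p$-groups with equal character tables and power maps are due to E.~Dade (\cite{dade}).) In the second construction the cocycle does move some subgroups, but their marks change only by multiples of $p^2$, and the ring cannot detect this.

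Section~2 collects the formulas to be used. Section~3 constructs the first family of groups, and Section~4 compares their rings. Section~5 constructs the second pair, and Section~6 matches their subgroups. Section~7 compares their Burnside rings and tables of marks, and ends with the exponential map.

\section{Marks, monomial pairs and bisets}
\begin{nota}
Let $G$ be a finite group. Set $c_g(h)=ghg^{-1}$ and $[g,h]=c_g(h)h^{-1}$. The group $\Inn(G)$ is viewed as a set of permutations of the set $G$. For subgroups $K$ and $S$, let $\nu_G(K,S)$ be the number of conjugates of $K$ contained in $S$. The {\em mark} of $K$ on $G/S$ is
\begin{equation}\label{mark}
|(G/S)^K|=\frac{|N_G(K)|}{|S|}\,\nu_G(K,S).
\end{equation}
The marks embed $B(G)$ as a subring of a product of copies of $\Z$, indexed by the conjugacy classes of subgroups (see \cite{handbook}).
\end{nota}

\begin{defn}\label{tom}
An {\em isomorphism of tables of marks} is a bijection between the conjugacy classes of subgroups of two groups which preserves all the numbers $|(G/S)^K|$.
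\end{defn}
Such a bijection matches the trivial subgroups, since these are the only subgroups with fixed points on every $G/S$. So it preserves $|S|$, $|N_G(S):S|$ and $\nu_G(K,S)$.

Let $e_K^G\in\Q B(G)$ be the idempotent with mark 1 at the class of $K$ and 0 elsewhere. The next lemma is a special case of a theorem of Nicolson (\cite{nicolson}).
\begin{lem}\label{conductor}
If $K$ is a $2$-generated subgroup of a $p$-group $P$, then $p\,|N_P(K):K|\,e_K^P$ lies in $B(P)$.
\end{lem}
\begin{proof}
The formula of Gluck and Yoshida (\cite{gluck}, \cite{yoshidaidemp}) reads
$$|N_P(K):K|\,e_K^P=\sum_{L\le K}\frac{\mu(L,K)}{|K:L|}\,P/L .$$
The M\"obius function $\mu(L,K)$ vanishes unless $L\ge\Phi(K)$. In that case it is $1$, $-1$ or $p$, according as $|K:L|$ is $1$, $p$ or $p^2$.
\end{proof}

Let $A$ be an abelian group. The ring $B^A(G)$ has a basis formed by the conjugacy classes $[H,\varphi]$ of pairs with $H\le G$ and $\varphi\in\Hom(H,A)$. Its product is a sum over the double cosets $HgK$ (\cite{dress}). Since $|HgK|=|H||K|/|H\cap c_g(K)|$, it can be written
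\begin{equation}\label{fibered}
[H,\varphi]\,[K,\psi]=\frac{|G|}{|\Inn(G)|}\sum_{c\in\Inn(G)}\frac{|H\cap c(K)|}{|H|\,|K|}\,\big[H\cap c(K),\,\varphi\cdot(\psi\circ c^{-1})\big].
\end{equation}

The {\em biset category} has the finite groups as objects. The group $B(H,G)$ of morphisms from $G$ to $H$ has a basis formed by the conjugacy classes $[L]$ of subgroups $L\le H\times G$. For $L\le K\times H$ and $M\le H\times G$, let $L\bullet M\le K\times G$ be the composite relation, and let $p_2(L)$ and $p_1(M)$ be the projections to $H$. The Mackey formula (\cite{book}, Lemma 2.3.24) can be written in the same way:
\begin{equation}\label{mackey}
[L]\circ[M]=\frac{|H|}{|\Inn(H)|}\sum_{c\in\Inn(H)}\frac{|p_2(L)\cap c(p_1(M))|}{|p_2(L)|\,|p_1(M)|}\,\big[L\bullet(c\times\mathrm{id})(M)\big].
\end{equation}

\section{A family of group laws on one set}
\begin{nota}
Fix a prime $p$ and an integer $r\ge3$. Define polynomials with rational coefficients by
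$$J(\lambda)=\binom{\lambda-1}{p^r-1},\qquad I(\lambda,\mu)=1-\big(J(\lambda)J(\mu)\big)^{2r}.$$
Then $I(0,0)=0$. By Lucas's theorem, $p$ divides $J(\alpha)$ for every positive integer $\alpha$ not divisible by $p^r$. So for positive integers $\alpha,\beta$, the integer $I(\alpha,\beta)$ is congruent to 1 modulo $p^r$, unless $p^r$ divides both $\alpha$ and $\beta$. Choose $k\ge2r$ so large that
$$F(\lambda,\mu)=p^{k-r}\,I(\lambda/p^r,\mu/p^r)$$
has coefficients in $\Z_{(p)}$.

Let $V=\langle d\rangle\oplus\langle x\rangle$, written additively, with $d$ of order $p^{k+r}$ and $x$ of order $p^{2k}$. Let $T=\langle y\rangle\times\langle a\rangle$, with $y$ of order $p^k$ and $a$ of order $p^{k+r}$. Let $T$ act on $V$ by
$$y\cdot d=(1+p^r)d,\quad y\cdot x=(1+p^k)x,\quad a\cdot d=(1+p^k)d,\quad a\cdot x=x,$$
and set $P=V\rtimes T$. The element $z=p^kd$ is central of order $p^r$. Set $b=p^{k-r}d$. For $g=(id+lx,\;y^ja^m)$, define $\delta(g)=i$ and $\eta(g)=j$ in $\Z/p^r\Z$, and set
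$$\omega(g,h)=\eta(g)\delta(h)-\delta(g)\eta(h).$$
\end{nota}
The maps $\delta$ and $\eta$ are homomorphisms which vanish on $a$, $b$ and $z$. An element $g$ acts on $d$ by an integer $1+p^r\alpha$ with $\alpha\equiv\eta(g)\pmod{p^r}$. It follows that
\begin{equation}\label{ab}
c_a(g)=g\,z^{\delta(g)},\qquad c_b(g)=g\,z^{-\eta(g)}.
\end{equation}

\begin{defn}
For $t\in\Z$, let $P_t$ be the set $P$ with the law
$$g*_th=gh\,z^{t\,\omega(g,h)}.$$
\end{defn}
This is a group law, because $\omega$ is additive in each variable and vanishes when one variable is $z$. Since $\omega$ is alternating, powers and inverses do not depend on $t$. Conjugation by $g$ in $P_t$ is given by
\begin{equation}\label{conj}
c^t_g(h)=c_g(h)\,z^{2t\,\omega(g,h)}.
\end{equation}

\begin{lem}\label{inn}
The set $\Inn(P_t)$ does not depend on $t$. Neither does the set of irreducible complex characters of $P_t$.
\end{lem}
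\begin{proof}
By (\ref{ab}) and (\ref{conj}),
$$c^t_g=c_g\circ c_a^{\,2t\eta(g)}\circ c_b^{\,2t\delta(g)},\qquad c_a^t=c_a,\qquad c_b^t=c_b .$$
Hence $\Inn(P_t)=\Inn(P)$, and the conjugacy classes are the same subsets for all $t$.

Let $C$ and $D$ be two classes. The maps $\eta$ and $\delta$ are constant on each of them, and by (\ref{ab}) the set $C$ is invariant under multiplication by $z^{\eta(C)}$ and $z^{\delta(C)}$. So it is invariant under multiplication by $z^{t\omega(C,D)}$. Thus the product of the class sums of $C$ and $D$ does not depend on $t$. These products determine the irreducible characters.
\end{proof}

\begin{lem}\label{word}
There is a word $w$ in the derived subgroup of the free group of rank two whose value at $(g,h)$, computed in any of the groups $P_t$, is $z^{\omega(g,h)}$.
\end{lem}
\begin{proof}
Write $F(X-1,Y-1)=\sum f_{ij}X^iY^j$, and choose integers $n_{ij}$ congruent to $f_{ij}$ modulo $p^{2k}$. Set
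$$w(g,h)=\prod_{i,j}\big(g^ih^j\,[g,h]\,h^{-j}g^{-i}\big)^{n_{ij}},$$
the factors being taken in some fixed order.

Consider first $t=0$. If $g=(v,s)$ and $h=(v',s')$, then
$$[g,h]=(s-1)v'-(s'-1)v\in V,\qquad w(g,h)=F(s-1,s'-1)\cdot[g,h].$$
The $x$-component of $[g,h]$ is killed by $s-1$ and by $s'-1$. As $F(0,0)=0$, it contributes nothing. Let $s$ and $s'$ act on $d$ by $1+p^r\alpha$ and $1+p^r\beta$, with $\alpha,\beta>0$. The $d$-component of $[g,h]$ is $p^r\gamma d$, where $\gamma\equiv\omega(g,h)\pmod{p^r}$. Hence
$$w(g,h)=p^{k-r}I(\alpha,\beta)\,p^r\gamma d=I(\alpha,\beta)\,\omega(g,h)\,z .$$
Either $I(\alpha,\beta)\equiv1\pmod{p^r}$, or $\eta(g)=\eta(h)=0$ and then $\omega(g,h)=0$. In both cases the value is $z^{\omega(g,h)}$.

In $P_t$, the commutator of $g$ and $h$ is $[g,h]z^{2t\omega(g,h)}$. It lies in $V\cap\Ker\delta$, and neither the law of this subgroup nor the conjugation action on it depends on $t$. The extra factor is central, so it is killed by $F(s-1,s'-1)$.
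\end{proof}

\begin{prop}\label{powers}
Let $m\ge0$ and let $A$ be an abelian group. Then the groups $P_t^m\times A$, for $t\in\Z$, have the same subgroups.
\end{prop}
\begin{proof}
The word $w$ is trivial on $A$. So by Lemma~\ref{word}, the product of $g$ and $h$ in $P_{t'}^m\times A$ is the word $gh\,w(g,h)^{t'-t}$ computed in $P_t^m\times A$. Inverses are the same in both groups. Thus every subgroup of $P_t^m\times A$ is a subgroup of $P_{t'}^m\times A$, and $t,t'$ are arbitrary.
\end{proof}

\begin{prop}\label{noniso}
If $P_t\cong P_{t'}$, then $4(t-t')\equiv0\pmod{p^r}$.
\end{prop}
\begin{proof}
The form $\omega$ vanishes on $V$ and on $T$. So by (\ref{conj}), the group $P_t$ is again a semidirect product of $V$ by $T$. The only change is that $y$ acts on $d$ by
$$\kappa_t=1+p^r+2tp^k.$$
Write the elements of $P_{t'}$ as pairs $(v,s)$ with respect to this decomposition. Each $s\in T$ acts on $d$ and on $x$ by integers congruent to 1 modulo $p^r$. Hence $1+s+\dots+s^{p^i-1}$ acts on each of them as $p^i$ times a unit.

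Let $f:P_t\to P_{t'}$ be an isomorphism, and set $f(y)=(v,s)$. From $y^{p^k}=1$ it follows that $p^kv=0$ and $s^{p^k}=1$. So $s=y^ja^m$ with $p^r\mid m$, and $s$ acts on $V$ as $y^j$.

Now let $e$ be one of $d$ and $x$. Its order is $p^{k+\rho}$, with $\rho=r$ or $\rho=k$ respectively. Let $y$ act on $e$ by the integer $\kappa$ in $P_t$, and by $\kappa'$ in $P_{t'}$. Then $\kappa-1$ is $p^\rho$ times a unit. Set $f(e)=(v',s')$, and let $i$ be the coefficient of $e$ in $v'$. The relation $f(y)f(e)f(y)^{-1}=f(e)^\kappa$ gives
$$s'^{\,\kappa-1}=1,\qquad sv'+(1-s')v=(1+s'+\dots+s'^{\,\kappa-1})\,v' .$$
By the first equation, $s'$ acts on $e$ by $1+\varepsilon$ with $p^k\mid\varepsilon$. So $\varepsilon^2e=0$, and the $e$-component of $(1-s')v$ is zero. The second equation then gives
$$\kappa'^{\,j}\,i\equiv\Big(\kappa+\tbinom{\kappa}{2}\varepsilon\Big)\,i\pmod{p^{k+\rho}} .$$

The integer $i$ is prime to $p$. For $e=x$, this holds because $f(x)$ has order $p^{2k}$, whereas $T$ and $\langle d\rangle$ have exponent $p^{k+r}<p^{2k}$. For $e=d$, the element $[y,[y,d]]$ of $P_t$ has order $p^{k-r}>1$. Its image under $f$ is
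$$(s-1)\big((s-1)v'-(s'-1)v\big)=(\kappa'^{\,j}-1)^2\,i\,d ,$$
which would have smaller order if $p$ divided $i$.

Since $2\binom\kappa2\varepsilon\equiv0\pmod{p^{k+\rho}}$, it follows that
$$2\kappa'^{\,j}\equiv2\kappa\pmod{p^{k+\rho}} .$$
For $e=x$, this means that $p^k$ divides $2(j-1)$. So $u=\kappa_{t'}^{\,j-1}$ satisfies $u^2\equiv1\pmod{p^{k+r}}$. As $u\equiv1\pmod{p^r}$, this gives $2u\equiv2\pmod{p^{k+r}}$. The congruence for $e=d$ now reads $2\kappa_{t'}\equiv2\kappa_t\pmod{p^{k+r}}$, which is the assertion.
\end{proof}

\section{Double and fibered Burnside rings}
\begin{thm}\label{main1}
Let $p$ be a prime and $N$ a positive integer. There exist pairwise non-isomorphic finite $p$-groups $P_1,\dots,P_N$ with the following properties.
\begin{enumerate}
\item The double Burnside rings $B(P_t,P_t)$ are isomorphic. More generally, the full subcategories of the biset category with objects $P_t^m$, for $m\ge0$, are isomorphic.
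\item For every abelian group $A$ and every $m\ge0$, the rings $B^A(P_t^m)$ are isomorphic. In particular, the groups $P_t$ have isomorphic rings of monomial representations.
\item The groups $P_t$ have the same character table, power maps included.
\end{enumerate}
The isomorphisms in Assertions 1 and 2 map standard bases to standard bases.
\end{thm}
\begin{proof}
Choose $r\ge3$ with $p^{r-2}\ge N$, and take the groups $P_t$ of Section~3 for $1\le t\le N$. They are pairwise non-isomorphic by Proposition~\ref{noniso}. Assertion~3 follows from Lemma~\ref{inn}, since powers do not depend on $t$.

By Proposition~\ref{powers}, the subgroups of $P_t^m$ do not depend on $t$. The same holds for the pairs $(H,\varphi)$, because a map $\varphi:H\to A$ is a homomorphism exactly when its graph is a subgroup of $P_t^m\times A$. By Lemma~\ref{inn}, the set $\Inn(P_t^m)$ does not depend on $t$ either. So the standard bases of $B^A(P_t^m)$ and of $B(P_t^m,P_t^{m'})$ are the same sets for all $t$. Formulas (\ref{fibered}) and (\ref{mackey}) involve only these data and set-theoretic operations. Hence the structure constants are the same.
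\end{proof}

\begin{rem}
These identifications also preserve marks and opposite bisets. Bouc's embedding of $B^\times$ in the $\F_2$-dual of $B$ (\cite{units}) is defined by the marks, and is a morphism of biset functors. So the groups $B^\times(P_t)$ are identified as modules over the double Burnside ring.
\end{rem}

\section{Two semidirect products}
The notation of Sections 3 and 4 is now dropped.
\begin{nota}
Let $p$ be a prime and $q=1+p$. Set $n=3$ if $p$ is odd, and $n=5$ if $p=2$. Let
$$Q=\langle x,y\mid x^{p^n}=y^{p^n}=1,\ yxy^{-1}=x^q\rangle,$$
a metacyclic group of order $p^{2n}$. Define homomorphisms $\xi,\eta:Q\to\F_p$ and $\hat\eta:Q\to\Z/p^2\Z$ by $\xi(x^iy^j)=i$, $\eta(x^iy^j)=j$ and $\hat\eta(x^iy^j)=j$. The common kernel of $\xi$ and $\eta$ is $\Phi(Q)=\langle x^p,y^p\rangle$.

Let $\zeta$ be a primitive $p$-th root of unity, let $\Lambda=\Z[\zeta]/(\zeta-1)^4$, and let $\pi$ be the image of $\zeta-1$. The ring $\Lambda$ has order $p^4$, and $p\Lambda=\pi^{p-1}\Lambda$. Let $V$ be the abelian group obtained from $\Lambda$ by adjoining elements $d$ and $e$ with
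$$p^{n-1}d=\pi^3,\qquad pe=\pi^2 .$$
Each element of $V$ is uniquely $id+je+\lambda$, with $0\le i<p^{n-1}$, $0\le j<p$ and $\lambda\in\Lambda$. Set
$$z=\pi^3,\quad Z=\langle z\rangle,\quad a=\pi^2,\quad b=p^{n-2}d,\quad d_1=p^{n-3}d .$$
Since $p^{n-1}$ kills $e$ and $\Lambda$, there is a homomorphism $\delta:V\to\F_p$ with $p^{n-1}v=\delta(v)z$. Let $Q$ act on $V$ by
$$\begin{array}{lll}
x\cdot\lambda=\zeta\lambda,& x\cdot d=d,& x\cdot e=e+b,\\
y\cdot\lambda=(1+\pi^2)\lambda,\quad& y\cdot d=qd,\quad& y\cdot e=e .
\end{array}$$
These formulas respect the two relations defining $V$. The relation $yx=x^qy$ holds on $\Lambda$ and on $d$, and both sides send $e$ to $e+qb$. The elements $x^{p^{n-1}}$ and $y^{p^{n-1}}$ act trivially. The element $z$ is fixed, so $\delta$ is $Q$-invariant.

Let $\wt V$ be the same abelian group with the action $(g,v)\mapsto g\cdot v+\eta(g)\delta(v)z$. The only change is that $y$ acts on $d$ by $q+p^{n-1}$. Finally set
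$$P=V\rtimes Q,\qquad\wt P=\wt V\rtimes Q .$$
\end{nota}
These two groups of order $p^{3n+4}$ have the same underlying set. The maps $\xi$, $\eta$, $\hat\eta$ and $\delta$ extend to homomorphisms on both of them. The law of $\wt P$ is
\begin{equation}\label{twist}
g*h=gh\,z^{\eta(g)\delta(h)},
\end{equation}
so that $P/Z=\wt P/Z$.

\begin{lem}\label{module}
The following assertions hold for $V$ and $P$, and also for $\wt V$ and $\wt P$.
\begin{enumerate}
\item $V^{\langle x\rangle}=\langle d\rangle$ and $V^Q=Z$. So every non-zero submodule contains $Z$, and $V$ and $\wt V$ have the same submodules.
\item For $g\in Q$, one has $(g-1)a=\xi(g)z$ and $(g-1)b=\eta(g)z$. Modulo $Z$,
$$(g-1)e\equiv\xi(g)b,\qquad(g-1)d_1\equiv\eta(g)b,\qquad(g-1)\pi\equiv\xi(g)a,$$
and $(g-1)1_\Lambda\equiv\eta(g)a$ if $\xi(g)=0$.
\item If $h\in P$ and $\xi(h)=\eta(h)=0$, then $h^{p^{n-1}}=z^{\delta(h)}$.
\end{enumerate}
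\end{lem}
\begin{proof}
The element $(x-1)(id+je+\lambda)=jb+\pi\lambda$ vanishes only if $j=0$ and $\lambda\in Z$. On $\langle d\rangle$, the map $y-1$ is multiplication by $p$ times a unit. This proves Assertion~1. Assertion~2 follows by applying $g=x^iy^j$ to the given elements.

For Assertion~3, set $m=p^{n-1}$ and $h=(v,g)$, with $g\in\Phi(Q)$. Then $g$ acts on $\langle x\rangle$ and on $\langle d\rangle$ by an integer $\kappa\equiv1\pmod{p^2}$, and $1+\kappa+\dots+\kappa^{m-1}\equiv m\pmod{p^n}$. So $g^m=1$, and $1+g+\dots+g^{m-1}$ acts on $d$ as $m$. If $w=e$ or $w\in\Lambda$, then $(g-1)w\in Z$, so this sum sends $w$ to $mw+\binom m2(g-1)w=mw$. Hence $h^m=(mv,1)$.
\end{proof}

\begin{lem}\label{local}
Let $Y$ be a maximal subgroup of $Q$. Any $1$-cocycle $Y\to\wt V$ which is congruent modulo $Z$ to a multiple of $g\mapsto\eta(g)a$ is a coboundary.
\end{lem}
\begin{proof}
Either $Y=\Ker\xi$, or $\eta$ is a multiple of $\xi$ on $Y$. By Lemma~\ref{module}, subtracting a multiple of the coboundary of $1_\Lambda$, or of $\pi$ respectively, leaves a homomorphism $Y\to Z$. As $Y$ is metacyclic, $\Hom(Y,Z)$ has dimension at most 2. The coboundary of $a$ or of $b$ is a non-zero element of it which is trivial on $\Phi(Q)$. So it suffices to find $w\in\wt V$ which is fixed by $Y$ modulo $Z$, but is not fixed by $\Phi(Q)$.

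If $\xi=\gamma\eta$ on $Y$, take $w=e-\gamma d_1$; then $(x^p-1)w=z$. Otherwise $Y=\langle x,y^p\rangle$. In that case take $w\in\langle d\rangle$ with $(q^p-1)w=z$. It exists because $q^p-1$ has $p$-adic valuation 2 if $p$ is odd, and 3 if $p=2$.
\end{proof}

Call {\em complement} a complement of $V$ in $P$ or in $\wt P$. Complements are the graphs of 1-cocycles on $Q$, and such a cocycle is determined by its values $u$ and $v$ at $x$ and $y$.

The sums $\sum_{i<p^n}x^i$ and $\sum_{i<p^n}y^i$ kill $V$ and $\wt V$, as one sees on $d$, $e$ and $\Lambda$. So the only condition on $(u,v)$ comes from $yx=x^qy$. With $\Sigma=1+x+\dots+x^{q-1}$, and with the action on $V$ used in both lines, it is
\begin{equation}\label{cocycle}
\begin{array}{ll}
(x^q-1)v=(y-\Sigma)u&\text{for }P,\\
(x^q-1)v=(y-\Sigma)u+\delta(u)z\qquad&\text{for }\wt P .
\end{array}
\end{equation}

\begin{lem}\label{complements}
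\begin{enumerate}
\item The map $(u,v)\mapsto(u,v+\delta(u)a)$ defines a bijection $K\mapsto\wt K$ from the complements in $P$ to those in $\wt P$, which induces a bijection on conjugacy classes. The cocycles of $\wt K$ and $K$ differ, modulo $Z$, by a multiple of $g\mapsto\eta(g)a$.
\item Every complement has index $p$ in its normalizer.
\item Let $M$ be a submodule. The number of $1$-cocycles $Q\to M$ is the same for the two actions, except for $M=\langle d\rangle$, where it is larger for $V$ than for $\wt V$.
\end{enumerate}
\end{lem}
\begin{proof}
Since $(x^q-1)a=z$, the given map is an additive bijection between the two solution sets in (\ref{cocycle}). The coboundaries of an element $w$ for the two actions differ by $(0,\delta(w)z)$, and $(0,z)$ is the coboundary of $b$ for both. So the two groups of coboundaries coincide. The map is the identity on this group, as $\delta((x-1)w)=0$. The last statement of Assertion~1 compares two cocycles with values in $V/Z$, so it need only be checked at $x$ and $y$.

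Assertion~2 holds because $V^Q=\wt V^Q=Z$.

The cocycles with values in $M$ form the kernel of the map $M^2\to M$ given by (\ref{cocycle}). If $x$ acts non-trivially on $M$, then $(x^q-1)M=(x-1)M$ is a non-zero submodule, so it contains $Z$. The two maps then have the same image. Otherwise $M\le\langle d\rangle$ and $\Sigma$ acts as $q$. The images are then $0$ and $\delta(M)z$, and they differ exactly when $M=\langle d\rangle$.
\end{proof}

\section{A correspondence of subgroups}
\begin{defn}
A subgroup $K$ of $P$ or of $\wt P$ has {\em type I} if $z\in K$. If $z\notin K$, it has {\em type II} when its image in $Q$ is a proper subgroup, and {\em type III} otherwise.

Let $\theta=(\xi,\eta,\delta):P\to\F_p^3$ and $N=\Ker\theta$. A subset $U$ of $P$ is {\em admissible} if it is the preimage under $\theta$ of a line on which $(\xi,\eta)$ is injective. It is then a normal subgroup of both $P$ and $\wt P$.
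\end{defn}
The subgroups of type I are the same subsets in $P$ and in $\wt P$, with the same conjugacy classes.

If $K$ has type III, then $K\cap V$ is a submodule which does not contain $z$, so it is zero. Thus the subgroups of type III are the complements.

If $K$ has type II, its image under $(\xi,\eta)$ has order at most $p$. By Assertion~3 of Lemma~\ref{module}, $\delta$ vanishes on $K\cap\Ker(\xi,\eta)$. So $K$ lies in an admissible subgroup, which is unique unless $K\le N$.

\begin{lem}\label{psi}
Let $U$ be admissible.
\begin{enumerate}
\item The groups $P$ and $\wt P$ induce by conjugation the same group of permutations of the set $U$.
\item There is an isomorphism $\psi_U$ from the subgroup $U$ of $P$ to the subgroup $U$ of $\wt P$ which commutes with these permutations and is the identity modulo $Z$. Its restriction to $N$ is conjugation by an element of $N$.
\end{enumerate}
\end{lem}
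\begin{proof}
By (\ref{twist}), conjugation by $h$ in $\wt P$ is $g\mapsto c_h(g)z^{\chi(g)}$, where $\chi=\eta(h)\delta-\delta(h)\eta$. On $U$, the map $\chi$ is a linear combination of $\xi$ and $\eta$. So by Lemma~\ref{module}, the permutation $g\mapsto gz^{\chi(g)}$ of $U$ is conjugation by an element of $\langle a,b\rangle$, in either group. This proves Assertion~1.

If $\eta(U)=0$, let $\psi_U$ be the identity. Otherwise $\delta=\sigma\eta$ on $U$ for some $\sigma\in\F_p$, and one sets
$$\psi_U(g)=g\,z^{\sigma\binom{\hat\eta(g)}2}.$$
The exponent is well defined modulo $p$, and it is constant on conjugacy classes. The identity $\binom{i+j}2=\binom i2+\binom j2+ij$ shows that $\psi_U(gh)=\psi_U(g)*\psi_U(h)$.

Let $g\in N$, and write $\hat\eta(g)=pj$. If $p$ is odd, then $\psi_U(g)=g$. If $p=2$, then $\psi_U(g)=gz^{\sigma j}$, and $g$ sends $1_\Lambda$ to $1_\Lambda+2j\pi^2=1_\Lambda+jz$. So $\psi_U$ agrees on $N$ with conjugation by $\sigma1_\Lambda$.
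\end{proof}

\begin{nota}\label{bijection}
For a subgroup $K$ of $P$, define a subgroup $\wt K$ of $\wt P$ as follows. In type I, set $\wt K=K$. In type II, set $\wt K=\psi_U(K)$, for an admissible $U$ containing $K$. In type III, use Lemma~\ref{complements}.

By Lemma~\ref{psi}, the class of $\wt K$ does not depend on the choice of $U$, and $\psi_U$ maps the class of $K$ bijectively onto that of $\wt K$. Hence $K\mapsto\wt K$ induces a bijection between the conjugacy classes of subgroups of $P$ and $\wt P$. It preserves types, orders and orders of normalizers.
\end{nota}

\begin{prop}\label{marks}
Let $K$ and $S$ be subgroups of $P$.
\begin{enumerate}
\item If $K$ is not a complement, then $\nu_P(K,S)=\nu_{\wt P}(\wt K,\wt S)$, and therefore $|(P/S)^K|=|(\wt P/\wt S)^{\wt K}|$.
\item If $K$ is a complement, then $|(P/S)^K|\equiv|(\wt P/\wt S)^{\wt K}|\pmod{p^2}$.
\end{enumerate}
\end{prop}
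\begin{proof}
For Assertion~1, suppose first that $S$ has type I. The conjugates of $K$ correspond to those of $\wt K$ by the identity or by some $\psi_U$. This does not change them modulo $Z$, and $Z\le S$, so the two counts agree.

If $S$ has type II or III, it suffices to give a bijection from the subgroups $L$ of $S$ to those of $\wt S$ which sends each $L$ to a conjugate of $\wt L$. In type II, the map $\psi_U$ does this.

In type III, let $S_Y$ and $\wt S_Y$ be the subgroups of $S$ and $\wt S$ lying over a subgroup $Y$ of $Q$. Let $Y$ be maximal, and let $U$ be an admissible subgroup containing $S_Y$. Then $\psi_U(S_Y)$ and $\wt S_Y$ are the graphs of two cocycles $Y\to\wt V$. By Lemmas~\ref{complements} and \ref{psi}, they differ modulo $Z$ by a multiple of $g\mapsto\eta(g)a$. By Lemma~\ref{local}, some element of $\wt V$ conjugates $\psi_U(S_Y)$ to $\wt S_Y$. It conjugates $\psi_U(S_X)$ to $\wt S_X$ for every $X\le Y$. So $S_X\mapsto\wt S_X$ is the required bijection.

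Now let $K$ be a complement. If $S$ does not map onto $Q$, both marks are zero. If $S$ is a complement, both marks are $p$ or both are $0$, by Lemma~\ref{complements}.

In the remaining case, $S=\wt S$ contains $Z$ and maps onto $Q$, and $M=S\cap V$ is a submodule. The groups $S/M$, $KM/M$ and $\wt KM/M$ are complements of $V/M$ in $P/M=\wt P/M$. So the mark of $K$ is $|N_P(S):S|=|(V/M)^Q|$ if $KM$ is conjugate to $S$, and it is 0 otherwise. The same holds for $\wt K$. If $|(V/M)^Q|\ge p^2$, both marks are divisible by $p^2$.

Suppose then that $|(V/M)^Q|\le p$. It is enough to show that $g\mapsto\eta(g)a$ is a coboundary modulo $M$, for then $KM$ and $\wt KM$ are conjugate. This is clear if $a\in M$. Otherwise $a$ generates $(V/M)^Q$, so $b\equiv\kappa a\pmod M$ for some $\kappa$ with $0\le\kappa<p$. If $\kappa=0$, then $e$ is fixed modulo $M$ by Lemma~\ref{module}. This is impossible, since $pe=a\notin M$. Thus $\kappa\ne0$, and the coboundary of $d_1$ modulo $M$ is $g\mapsto\kappa\,\eta(g)a$.
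\end{proof}

\section{The Burnside ring and the table of marks}
\begin{lem}\label{recognize}
A subgroup $K$ of $P$, or of $\wt P$, is a complement if and only if it has index $p$ in its normalizer and each of its subgroups has at most $p+1$ maximal subgroups.
\end{lem}
\begin{proof}
Complements are metacyclic, so they satisfy both conditions. Conversely, suppose that $K$ has index $p$ in its normalizer and has type I or II. It suffices to show that $K$ has an elementary abelian section of order $p^3$.

Let $E=\langle a,b,x^{p^{n-1}},y^{p^{n-1}}\rangle$. The last two generators are central. By Lemma~\ref{module}, $E$ is abelian of order $p^5$, and $E/Z$ is elementary abelian and central in $P/Z$.

In type I, the group $E$ normalizes $K$. So $|E:E\cap K|\le p$, and $(E\cap K)/Z$ has order at least $p^3$. In type II, the image of $K$ under $(\xi,\eta)$ has order at most $p$, so $|E:C_E(K)|\le p$. Hence $|E\cap K|\ge p^3$, and $E\cap K$ embeds in $E/Z$.
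\end{proof}

\begin{thm}\label{main2}
For every prime $p$, there exist two finite $p$-groups whose Burnside rings are isomorphic and whose tables of marks are not isomorphic. They can be taken of order $p^{13}$ if $p$ is odd, and of order $2^{19}$ if $p=2$.
\end{thm}
\begin{proof}
By means of the marks and of the bijection \ref{bijection}, view $B(P)$ and $B(\wt P)$ as subrings of one product of copies of $\Z$. By Proposition~\ref{marks}, each difference $P/S-\wt P/\wt S$ is an integral linear combination of the elements $p^2e_K^P=p^2e_{\wt K}^{\wt P}$, where $K$ is a complement. These elements lie in both subrings, by Lemmas~\ref{conductor} and \ref{complements}. So each subring contains a basis of the other, and they are equal.

Let $\tau(P)$ be the number of triples $(K_1,K_2,S)$, where $S\le P$ and $K_1,K_2$ are complements contained in $S$. Define $\tau(\wt P)$ in the same way. Then
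$$\tau(P)=\sum_{S}|P:N_P(S)|\Big(\sum_K\nu_P(K,S)\Big)^2,$$
where $S$ runs through the classes of subgroups and $K$ through the classes of complements. An isomorphism of tables of marks preserves orders, orders of normalizers and the numbers $\nu$. By Lemma~\ref{recognize} it also preserves the classes of complements. So it would force $\tau(P)=\tau(\wt P)$.

On the other hand, the subgroups containing a complement $K_1$ are the groups $MK_1$, where $M$ is a submodule. The complements contained in $MK_1$ correspond to the 1-cocycles $Q\to M$. Hence
$$\tau(P)=|Z^1(Q,V)|\,\sum_M|Z^1(Q,M)| ,$$
and likewise for $\wt P$. By Assertion~3 of Lemma~\ref{complements}, $\tau(P)>\tau(\wt P)$.
\end{proof}

The exponential map $\exp:B(G)\to B^\times(G)$ of \cite{yalcin} and \cite{units} sends $X$ to the unit whose mark at $K$ is $(-1)^{|X/K|}$. Here $|X/K|$ is the number of $K$-orbits, extended linearly to $B(G)$. Adding this map to the ring is still not enough to recover the table of marks.

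\begin{prop}
The isomorphism $B(P)\to B(\wt P)$ of Theorem~\ref{main2} commutes with the exponential maps. It also induces an isomorphism between the rational representation rings of $P$ and $\wt P$.
\end{prop}
\begin{proof}
If $S$ maps onto $Q$, neither $S$ nor $\wt S$ is cyclic. Otherwise they contain no complement, so they have the same number of maximal subgroups by Proposition~\ref{marks}. Hence the bijection \ref{bijection} matches the classes of cyclic subgroups.

For $X\in B(P)$, one has
$$|X/K|=\frac1{|K|}\sum_C\phi(|C|)\,\nu_P(C,K)\,|X^C| ,$$
where $C$ runs through these classes and $\phi$ is Euler's function. By Proposition~\ref{marks}, each term is preserved, and the first assertion follows.

By the Ritter--Segal theorem (\cite{ritter}, \cite{segal}), the rational representation ring of a $p$-group is the quotient of its Burnside ring by the ideal of elements with zero marks at all cyclic subgroups. This gives the second assertion.
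\end{proof}

\begin{rem}
The groups of Theorem~\ref{main1} have isomorphic tables of marks. I do not know whether the ring of monomial representations of a $p$-group, or its double Burnside ring, always determines the table of marks.
\end{rem}

\end{document}
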